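\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}
  {\hspace*{\fill}$\square$\medskip}
\def\A{{\mathcal{A}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}

\title{De-amortizing Binary Search Trees Below $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Collette, Fagerberg and Langerman showed that every Binary Search Tree
(BST) algorithm can be made to spend $O(\log n)$ operations on each access,
while its total cost grows by only a constant factor. We replace $\log n$ by
bounds that adapt to the access. With the same constant-factor loss, every
single access can be made to cost $O(\log d+\log^* n)$, where $d$ is its
distance from the previous access, and $\log^* n$ can be replaced by any fixed
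level of the inverse Ackermann hierarchy. Alternatively, every single access
can be made to cost $O(\log w+\log\log n)$, where $w$ is its working set
number. Online algorithms remain online. We also obtain an
$O(\log\log n)$-competitive BST in which every access costs $O(\log d)$.
\end{abstract}

\section{Introduction}

A balanced search tree promises that no access is slow. A self-adjusting tree
promises more, but only on average: an access is cheap when its key is close
to the previous key, or was itself requested a short time ago.

Bose, Collette, Fagerberg and Langerman \cite{bcfl} proved that the first
promise can be added to any BST algorithm at no asymptotic cost. Their theorem
guarantees nothing better than $O(\log n)$ for an individual access, even if
it asks for the successor of the key just found.

This paper shows that, up to very small additive terms, either of the adaptive
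promises can also be added to any BST algorithm, and kept on every access.

\paragraph{The BST Model.}
We work in the model of \cite{bcfl}. The tree holds the keys $1,\dots,n$ and
has one finger, which starts at the root. A \emph{BST operation} moves the
finger along an edge or rotates the fingered node above its parent. An
algorithm $\A$ serves $S=\langle s_1,\dots,s_m\rangle$ by giving, for each
$t$, a nonempty list of operations during which the finger visits $s_t$. The
total number of operations is $|\A(S)|$. The algorithm is \emph{online} if the
list for $s_t$ depends only on $s_1,\dots,s_t$. The computation that selects
the operations is free. As in \cite{bcfl}, a transformed algorithm has its own
starting tree, determined by that of $\A$. Logarithms are binary and
$n\ge16$.

Let $d_t=|s_t-s_{t-1}|+2$, with $d_1=n$. If the last access to $x$ before time
$t$ is $s_u$, let $w_t(x)$ be the number of distinct keys among
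$s_u,\dots,s_{t-1}$. If there is no such access, let $w_t(x)=n$. Put
$w_t=w_t(s_t)+1$. Finally, for integers $s\ge0$ define
\[
\lambda_0(s)=\lfloor\sqrt s\rfloor,\qquad
\lambda_{k+1}(s)=\min\{j\ge0:\lambda_k^{(j)}(s)\le1\},
\]
where $f^{(j)}$ is the $j$-fold iterate of $f$. These functions are
nondecreasing, and $\lambda_{k+1}\le\lambda_k$. We have
$\lambda_1(n)=\Theta(\log\log n)$ and $\lambda_2(n)=\Theta(\log^*n)$, and the
later ones are the further levels of the inverse Ackermann hierarchy.
Throughout, $k\ge1$ is fixed, and hidden constants may depend on it.

\paragraph{Prior works}
Splay trees serve $s_t$ in amortized time $O(\log w_t)$, the \emph{working set
bound} \cite{splay}, and $O(\log d_t)$, the \emph{dynamic finger bound}
\cite{cole}. The best known competitive ratio of an online BST is
$O(\log\log n)$, attained by Tango and Multi-Splay trees
\cite{tango,multisplay}. Recent preprints prove the same ratio for Greedy
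\cite{lewenstein} and nearly the same for Splay trees \cite{chmel}.

An $O(\log\log n)$-competitive BST with $O(\log n)$ cost per access was given
in \cite{zipper}, and the general transformation followed in \cite{bcfl}.
Demaine, Iacono, Langerman and \"Ozkan \cite{combining} combine the amortized
bounds of several BSTs, again with $O(\log n)$ per access. For this they
simulate $O(1)$ fingers at constant amortized cost; see also
\cite{multifinger}. Demanding weight balance at every node, in contrast,
increases the optimal total cost \cite{poptree}.

Adaptive bounds for single accesses are known for particular trees. Layered
working-set trees \cite{layered} spend $O(\log w_t)$ on every access. Cao, Qi
and Wang \cite{cqw} recently attained the unified bound of \cite{unified} in
total. They bound each access by a version of that bound measured in a fixed
grid, which can be $\Theta(\log n)$ when $d_t=3$. Neither tree is known to
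match the total cost of Splay trees or to be $O(\log\log n)$-competitive. To
our knowledge, $O(\log n)$ has remained the best bound per access that can be
imposed on an arbitrary algorithm. Outside the BST model, the nearest results
concern sorted lists that offer finger search with doubly logarithmic
catenation \cite{kt}, or logarithmic search with constant-time catenation
\cite{bmt}.

\paragraph{Our results}
All transformations below take online algorithms to online algorithms. The
first step is to control the shape of the tree far more tightly than by its
height:
\begin{itemize}
\item Every BST algorithm can be simulated, within a constant factor, on a tree
in which any two keys $x,y$ are always joined by a path of length
$O(\log(|x-y|+2)+\lambda_k(n))$ (Theorem~\ref{thm:space}). It can also be
simulated on a tree in which every key $x$ has depth
$O(\log w_t(x)+\log\log n)$ before access $t$ (Theorem~\ref{thm:time}).
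\end{itemize}
From these we derive our main results. Each of them strengthens the
de-amortization theorem of \cite{bcfl}:
\begin{itemize}
\item For every BST algorithm $\A$ there is one of total cost $O(|\A(S)|)$
that spends $O(\log d_t+\lambda_k(n))$ operations on access $t$, for every $t$
(Theorem~\ref{thm:finger}).
\item For every BST algorithm $\A$ there is one of total cost $O(|\A(S)|)$
that spends $O(\log w_t+\log\log n)$ operations on access $t$, for every $t$
(Theorem~\ref{thm:ws}).
\end{itemize}
In the first of these, the additive term can be moved into the total:
\begin{itemize}
\item For every BST algorithm $\A$ there is one of total cost
$O(|\A(S)|+m\lambda_k(n))$ that spends $O(\log d_t)$ operations on access $t$,
for every $t$ (Theorem~\ref{thm:exact}).
\end{itemize}
Thus Splay trees, Multi-Splay trees, the tree of \cite{cqw}, and a dynamically
optimal BST if one exists, can each be given either of the two main guarantees
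without losing any bound on their total cost. Applied to Multi-Splay trees,
the last result gives an $O(\log\log n)$-competitive BST with the dynamic
finger bound in the worst case. Along the way we make the multi-finger
simulation of \cite{combining} run in worst-case constant time
(Lemma~\ref{lem:fingers}).

Three ideas come from \cite{bcfl}: storing stacks inside a BST, representing a
path by two such stacks, and letting the simulation lag behind the requests.
Preferred paths go back to \cite{linkcut}, and the hierarchy $\lambda_k$
arises much as it does when shortcutting paths \cite{alon}. Other borrowed
ideas are credited where they are used.

\paragraph{Structure of paper}
Section~\ref{sec:pop} builds three stacks and a deque. The stacks are used in
Section~\ref{sec:sim} to reshape the tree of an arbitrary algorithm. The deque
is used in Section~\ref{sec:deam}, where bounds on the shape become bounds on
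the cost of each access.

\section{Pop-Tarts}\label{sec:pop}

We treat the empty pointers of a BST as leaves, numbered $0,\dots,n$. Key $x$
is the internal node that separates leaf $x-1$ from leaf $x$. We write $(X,Y)$
for the tree with subtrees $X$ and $Y$, and $|v|$ for the number of leaves
under $v$. A node counts as its own ancestor.

A \emph{forest} is a sequence of trees containing all the leaves in order. The
keys that fall between consecutive trees are \emph{exposed}. A \emph{cut}
replaces a tree $(X,Y)$ by the two trees $X,Y$, and a \emph{link} does the
opposite. A forest of $O(1)$ trees can be stored as a BST with the exposed keys
on top. A cut, a link or a visit to an exposed key then takes $O(1)$ BST
operations.

Two trees \emph{differ on} a set $U$ of keys if $U$ is closed under ancestors
in both, and the same subtrees hang below $U$ in both. One is then turned into
the other by $O(|U|)$ cuts and links, or by $O(|U|)$ BST operations (rotate $U$
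into a path and back). Conversely, if cuts and links turn $P$ into $R$, then
$P$ and $R$ differ on the set of keys that were ever exposed. In particular,
if $P,Q$ differ on $U$ and $Q,R$ differ on $V$, then $P,R$ differ on
$U\cup V$.

Borrowing the name from \cite{bcfl}, we call \emph{pop-tart} a stack whose
\emph{items} are consecutive trees, stored as one tree that has the items as
subtrees. The top of the stack is at the left or the right end; we describe
the former and mirror it for the latter. In this section, cost means the
number of cuts and links, and depths and heights treat items as leaves. The
simplest pop-tart is the \emph{comb}, where a push is one link and a pop is
one cut.

Our other pop-tarts share a standard redundant counter. A $0$-\emph{block} is
an item, and two adjacent $i$-blocks can be merged into an $(i+1)$-block.
Level $i$ has a \emph{buffer} of one to four $i$-blocks, and higher levels lie
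nearer the bottom of the stack. A push or pop is a \emph{request} to level
$0$. A buffer that reaches five blocks merges its bottom two and requests a
push of the result at the next level, creating that level if necessary. A
buffer that becomes empty requests a pop at the next level and splits the
block it receives. If nothing lies beneath it, it disappears.

Any sequence of items can be arranged so that each buffer has two or three
blocks, or has one block and nothing beneath it. Indeed, if there are more
than three blocks, keep two or three so that an even number remain, pair
those, and repeat. Our pop-tarts start in this state. A buffer then needs two
requests before it issues one, and issuing one leaves it with two or three
blocks. Therefore
\begin{equation}\label{eq:count}
\text{$N$ pushes and pops cause at most $N/2^i$ requests at level $i$.}
\end{equation}

\paragraph{Cinnamon Pop-Tart.}
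This is a variant, for a fixed capacity, of the Chocolate Pop-Tart of
\cite{bcfl}, from which the idea of freezing is taken. Items have positive
weights whose sum never exceeds the \emph{capacity} $W$. The pop-tart is a
$0$-stack, where a nonempty $i$-\emph{stack} has weight at most $W/2^i$ and
consists, from top to bottom, of:
a buffer of $i$-blocks; an \emph{active} $(i+1)$-stack; and possibly a
\emph{frozen part}. The frozen part is an $(i+1)$-block followed by an
$(i+1)$-stack, and weighs more than $W/2^{i+1}$. Either $(i+1)$-stack may be
empty. These at most seven components are linked in any fixed way. Blocks are
perfectly balanced.

A block leaving the buffer is pushed onto the active stack if the weight limit
of that stack permits. Otherwise the block and the active stack become the
frozen part, and the new active stack is empty. There was no frozen part
before, since two would weigh more than $W/2^i$. An empty buffer is refilled
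from the active stack. If that is empty, it is refilled with the frozen block,
and the frozen stack becomes active.

To build the initial state, put all the paired blocks in the active stack if
they fit. Otherwise the longest bottom run of them that fits is the frozen
stack, the next one is the frozen block, and the rest, which fit, are the
active stack. Then recurse.

\begin{lemma}\label{lem:cinnamon}
On a Cinnamon Pop-Tart, $N$ pushes and pops cost $O(N)$. If the $p$th item from
the top has weight $\omega$, its depth is $O(1+\log\min(p,W/\omega))$. A
subtree containing $q$ items has height $O(\log q)$.
\end{lemma}
\begin{proof}
A request costs $O(1)$, so \eqref{eq:count} gives the cost. An item in the
buffer or the frozen block of an $i$-stack has depth $O(i+1)$. Its weight is
at most $W/2^i$, and the buffers of the enclosing stacks put at least $2^i-1$
items above it. The last claim is clear inside a block. Any other subtree
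consists of whole components of an $i$-stack. If $j$ is the highest level of a
block in it, then it has height $O(j+1)$ and at least $2^j$ items.
\end{proof}

\paragraph{Strawberry Pop-Tart.}
Here we want every subtree to be shallow near both of its ends. Define the
\emph{fold} of a sequence of trees by $Z(X_1)=X_1$, $Z(X_1,X_2)=(X_1,X_2)$ and
\[
Z(X_1,\dots,X_r)=\bigl(X_1,\,(Z(X_2,\dots,X_{r-1}),X_r)\bigr).
\]
Each node created by the fold spans a range $X_a,\dots,X_b$, and has $X_j$ at
depth at most $2\min(j-a,b-j)+2$ below it. Let $H_0$ and $B_0$ be a single
item, and define the shapes
\[
H_i=Z(B_0,B_0,B_1,\dots,B_{i-1}),\qquad B_i=(H_{i-1},\overline{H}_{i-1}),
\]
where the bar denotes the mirror image. Both have $2^i$ items and, by
induction, height at most $2i$. Note that $B_i$ is symmetric.

In a Strawberry Pop-Tart, an $i$-block has shape $B_i$. The buffer of level $i$
is linked into a tree $G_i$ in any way, and the pop-tart is
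$Z(G_0,G_1,\dots)$.

\begin{lemma}\label{lem:strawberry}
On a Strawberry Pop-Tart, $N$ pushes and pops cost $O(N)$. In every subtree,
the $q$th item from either end has depth $O(\log(q+1))$.
\end{lemma}
\begin{proof}
Unfolding and refolding converts $H_i$ into $(H_{i-1},B_{i-1})$ at cost
$O(i)$. Recursively converting this $B_{i-1}$ into $\overline H_{i-1}$ gives
$B_i$. Conversions can be reversed and mirrored, so $H_i$, $\overline H_i$ and
$B_i$ are converted into one another at cost $O(i^2)$. Hence merging two
$i$-blocks, or undoing the merge, costs $O((i+1)^2)$. An operation whose
requests stop at level $i$ also cuts and relinks $O(i+1)$ nodes of the outer
fold. This includes the case where the number of levels changes, as $i$ is
then the last level. By \eqref{eq:count} the total is
$\sum_i O((i+1)^2)N/2^i=O(N)$.

In each fold we use, the parts can be numbered $X_0,X_1,\dots$ from the small
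end so that $X_j$ has $\Theta(2^j)$ items and height $O(j+1)$. Consider a fold
node spanning $X_a,\dots,X_b$ and an item in $X_j$. If the item is $q$th from
the small end and $j>a$, then $q=\Omega(2^j)$ and its depth is $O(j)$. If it
is $q$th from the large end and $j<b$, then $q=\Omega(2^b)$ and its depth is
$O(b)$. In both cases the claim holds.

This proves the claim for the root of $B_i$. For an item in the nearer half,
we count from the small end of a fold whose first part is a single item. For
an item in the farther half, $q>2^{i-1}$. The claim follows for the nodes that
link a buffer, since the item is in the nearest block or $q>2^i$. In the
remaining cases for a fold node, the item is in the nearest part. That part is
a block or a buffer, and lies at depth at most two.
\end{proof}

\paragraph{Blueberry Pop-Tart.}
The third stack is a one-ended 2-3 finger tree \cite{hinze}. An $i$-block is
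any 2-3 tree of height $i$, written as a binary tree, so splitting a block
yields two or three blocks. The buffers hang in order from a path that starts
at the root.

\begin{lemma}\label{lem:blueberry}
In a Blueberry Pop-Tart, the $p$th item from the top has depth $O(\log(p+1))$,
and $N$ pushes and pops cost $O(N)$. Splitting or concatenating pop-tarts of at
most $h$ items adds $O(\log^2(h+1))$ to the total cost.
\end{lemma}
\begin{proof}
The first sentence is proved as in Lemma~\ref{lem:cinnamon}. For the second,
turn each pop-tart into a 2-3 tree by $O(\log h)$ joins, and split or join
these trees. Then cut along the spine at the top end of each result, which
leaves one to three blocks on each level. Now \eqref{eq:count} may fail by one
request on each of $O(\log h)$ levels, and we charge these to the split or
concatenation.
\end{proof}

\paragraph{The Toaster.}
Our last structure is a deque with worst-case bounds. Like other real-time
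deques \cite{chuang}, it consists of two stacks that are rebalanced in the
background. The difficulty is that a BST cannot copy a stack, nor keep a
pointer into one. We get around this by a recursion that is similar in spirit
to the one-head simulation of counters in \cite{vitanyi}.

A \emph{pile} is a comb of nonempty combs of items, all with their tops at the
same end. At cost $O(1)$ we can pop an item, push an item onto the top comb, or
add or remove a whole comb. A Toaster consists of two piles, back to back.
After each operation of the user, a background process makes $1000$
\emph{steps}, each of cost $O(1)$.

Number the items of a pile from the bottom, and let $N$ be their current
number. The procedure $\textsc{Gather}(a)$ turns the items above number $a$
into one comb. The procedure $\textsc{Append}(a)$ assumes that a comb ends at
item $a$, and moves all higher items onto that comb. Let $b=N-a\ge1$ when the
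call starts. If $b\le40$, either procedure is a single step. Otherwise put
$a'=N-\lfloor b/8\rfloor$ and proceed as follows.
\begin{enumerate}
\item Call $\textsc{Gather}(a')$.
\item Set the top comb aside as a separate tree, on which the user now works.
Pop the items $a',\dots,a+1$ onto an auxiliary comb facing the other way. Push
them back, as a new comb for \textsc{Gather} and onto the comb ending at $a$
for \textsc{Append}. Return the comb that was set aside to the pile.
\item Call $\textsc{Append}(a')$.
\end{enumerate}

\begin{lemma}\label{lem:toaster}
A deque of consecutive trees, initially empty, can be stored as $O(1)$ trees so
that every push and pop, at either end, costs $O(1)$ in the worst case.
\end{lemma}
\begin{proof}
We show by induction on $b$ that a call is correct and takes at most $5b$
steps. Let $b>40$. During $5b$ steps the user makes at most $b/200+1\le b/10$
operations. As $\lfloor b/8\rfloor>b/10$, we have $0<N-a'\le b/4$ throughout
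that time. So the comb set aside never runs out, and the three stages take at
most $5b/8+3b+5b/4\le5b$ steps. Extra trees exist only in stage~2, which
contains no recursive call.

The background process works in cycles. A cycle starts with $M>200$ items, at
least a quarter of them in each pile. For each pile in turn, it gathers the
top $\lfloor M/8\rfloor$ items and sets them aside for the user. It pops the
two remainders onto two auxiliary combs, which then face each other, and moves
items between these until their sizes differ by at most one. It pushes them
back to form two piles, and returns the two combs that were set aside.

A cycle takes at most $5M$ steps, during which the user makes at most $M/100$
operations. Hence the user never runs out of items, and the final piles differ
in size by at most $M/100+1$, as the next cycle requires. If at most $200$
items are present between cycles, we keep them as separate trees until there
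are more, and then divide them evenly.
\end{proof}

\section{Simulation}\label{sec:sim}

A \emph{run} for $S$ is a sequence of cuts and links with \emph{checkpoints}
$0,\dots,m$, the first at its start. At checkpoint $t$ the forest has two trees
and $s_t$ is exposed, where $s_0$ is the initial root. Linking these two trees
gives the \emph{checkpoint tree} $R_t$.

Every algorithm $\A$ yields a run of length $O(|\A(S)|)$ through the zipper
representation \cite{huet}. Suppose the finger is at $f$. Keep the subtrees that
hang to the left of the path from the root to $f$ in a comb, with the left
subtree of $f$ on top, and do the same on the right. A BST operation changes
these two combs by $O(1)$ cuts and links. Checkpoint $t$ is the first visit to
$s_t$ during access $t$. We improve this run by a constant number of passes.

\paragraph{Passes.}
A \emph{pass} is given by a flavor of pop-tart and by a rule that lets each
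internal node \emph{prefer} at most one of its internal children. The choice is
made initially, or when the node is created by a link. A node that is not a
preferred child is a \emph{head}.

Every head $r$ has an \emph{image}, which is a tree on the same leaves. A leaf
is its own image. Otherwise, follow the preferred path from $r$. The images of
the heads hanging to its left are stored in one pop-tart, and those to its
right in another, in both cases with the highest on top. The last node of the
path contributes one item to each. The image of $r$ is the link of the two
pop-tarts.

The output run maintains the image of every tree in the input forest. Suppose
the input links $X$ and $Y$. If the new node prefers neither, we link their
images. If it prefers $X$, we cut the image of $X$, push the image of $Y$ onto
the right pop-tart, and link again. The case of $Y$ is symmetric, and a cut is
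handled in reverse, with a pop. By Section~\ref{sec:pop}, a pass lengthens a
run by at most a constant factor. It also preserves checkpoints and works
online.

The path from a head $r$ down to a head $u$ consists of \emph{segments}, each
made of preferred edges followed by one non-preferred edge. In the image of
$r$, a segment becomes one edge followed by the descent to an item of a
pop-tart. For a segment of length $p$, that item is among the top $p$. Hence,
for all three flavors,
\begin{equation}\label{eq:segment}
\text{a segment of length $p$ contributes $O(\log(p+1))$ to the depth in the
image.}
\end{equation}
This bounds the depths of keys too: a key $x$ has a child $u$ that is a head,
and $x$ is an ancestor of the image of $u$ because it borders on it. In
particular, a leaf or key at depth $D$ below a head has depth $O(D+1)$ in its
image.

For our first rule, give the leaves positive weights and the keys nonnegative
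weights. Let $\omega(v)$ be the total weight in the subtree of $v$, and call
$\lfloor\log\omega(v)\rfloor$ the \emph{rank} of $v$. Under the \emph{rank
rule}, a node prefers an internal child of its own rank; there is at most one.
A \emph{weighted pass} uses this rule, with Cinnamon Pop-Tarts of capacity
$2^{\rho+1}$ for a path of rank $\rho$. A \emph{balancing pass} is the case
where leaves weigh $1$ and keys weigh $0$. The next lemma is essentially the
simulation of \cite{bcfl}.

\begin{lemma}\label{lem:weighted}
After a weighted pass, the image of a head $u$ has depth
$O(1+\log(\omega(r)/\omega(u)))$ in the image of any head $r$ above it. After a
balancing pass, every subtree with $s$ leaves has height $O(\log s)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cinnamon}, a segment from rank $\rho$ to rank $\rho'$
contributes $O(1+\rho-\rho')$. Unless it ends at a leaf, $\rho'<\rho$, so the
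sum telescopes. From any output node with $s$ leaves, the items below it are
reached in $O(\log s)$ steps by the last claim of Lemma~\ref{lem:cinnamon}.
With unit weights, each of them has height $O(\log s)$.
\end{proof}

\paragraph{Nearby keys.}
Let $\psi$ be nondecreasing. A tree is $\psi$-\emph{good on the left} if, in
every subtree with $s$ leaves, the $d$th leaf from the left has depth
$O(\log(1+d+\psi(s)))$. It is $\psi$-\emph{good} if the same also holds from
the right. A balancing pass makes trees $\lambda_0$-good.

Any pass with Strawberry Pop-Tarts preserves $\psi$-goodness on either side, for
every $\psi$. Indeed, by Lemma~\ref{lem:strawberry}, the item that contains the
$d$th leaf of an output node is reached in $O(\log(d+1))$ steps. That item is
the image of a head with no more leaves, and depths in it have grown by at
most a constant factor.

A \emph{$\psi$-pass} uses Strawberry Pop-Tarts and the following rule. A node
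$v$ chooses its left child if that child has more than $\psi(|v|)$ leaves, and
its right child otherwise. It prefers the chosen child unless that is a leaf.

\begin{lemma}\label{lem:psi}
Let a tree be $\psi$-good on the left. Suppose that, in every subtree with $s$
leaves, the $d$th leaf from the left has depth at most $D(d,s)$, where $D$ is
nondecreasing in both arguments. After a $\psi$-pass, the corresponding depth
is
\[
O\Bigl(\log\bigl(1+d+\psi^{(j+1)}(s)\bigr)+
j\log\bigl(2+\min(d,D(d,s))\bigr)\Bigr)
\]
for every $j\ge0$, with a constant independent of $j$.
\end{lemma}
\begin{proof}
Let $y$ be the leaf. In $O(\log(d+1))$ steps we reach the item containing $y$,
which is the image of a head $u$ with $|u|\le s$. On the input path from $u$ to
$y$, a non-preferred edge out of a node $v$ is of one of three kinds:
(a) it goes left, to a child with at most $\psi(|v|)$ leaves;
(b) it goes right, past a left child with more than $\psi(|v|)$ leaves; or
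(c) it goes to the chosen child, which is $y$.
Follow the path until we reach $y$, or have crossed one edge of kind (b), or
have crossed $j$ edges of kind (a).

Every segment leads to an item that is among the first $d$ from the left end of
its pop-tart, so it contributes $O(\log(d+1))$ by Lemma~\ref{lem:strawberry}.
It also contributes $O(\log(D(d,s)+1))$ by \eqref{eq:segment}. This accounts for
the at most $j$ segments of kind (a) and the at most one other segment.

After an edge of kind (b) we have $d>\psi(|v|)$, so by goodness the rest of the
path has length $O(\log(d+1))$. After $j$ edges of kind (a), the current
subtree has at most $\psi^{(j)}(s)$ leaves, so the rest has length
$O(\log(1+d+\psi^{(j+1)}(s)))$. The pass lengthens the rest by at most a
constant factor.
\end{proof}

\begin{lemma}\label{lem:step}
For every $i\ge0$, six passes turn $\lambda_i$-good trees into
$\lambda_{i+1}$-good trees.
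\end{lemma}
\begin{proof}
We use three passes for the left side and their mirror images for the right.
Consider a subtree with $s\ge2$ leaves, and put $\mu=\lambda_{i+1}(s)$ and
$x=\log(d+1)$.

Apply a $\lambda_i$-pass. Lemma~\ref{lem:psi} with $j=\mu$ gives depth
$O(\mu x)$. Apply a second $\lambda_i$-pass, and use this bound as $D$. The
depth becomes
\[
O\bigl(x+\mu\log(2+\mu x)\bigr)=O\bigl(x+\mu\log(\mu+1)\bigr),
\]
because $\mu\log(1+x/\mu)=O(x)$. So the trees are now $\chi$-good on the left,
where $\chi(s)=(\mu+1)^\mu$.

Apply a $\chi$-pass. Lemma~\ref{lem:psi} with $j=2$ gives depth
$O(x+\log\chi^{(3)}(s))$. We have $\log\chi(s)=O(\mu^2)$. Since
$\lambda_{i+1}\le\lambda_1$, we also have $\log\chi(z)=O((\log\log(z+4))^2)$
for all $z$. Therefore $\log\chi^{(2)}(s)=O(\log^2(\mu+1))$ and
$\log\chi^{(3)}(s)=O(\log(\mu+1))$, as required.
\end{proof}

After $6k+1$ passes, both trees are $\lambda_k$-good at every checkpoint. Place
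key $x$ at position $x$ and leaf $i$ at position $i+\frac12$. Call a tree
\emph{tight} if any two nodes whose positions differ by $d$ are at distance
$O(\log(d+2)+\lambda_k(n))$.

Every $R_t$ is tight. To see this, let $z$ be the lowest common ancestor of the
two nodes, and suppose one of them, $u$, lies in the left subtree of $z$. The
last leaf under $u$ is among the last $d+1$ leaves of that subtree, so goodness
bounds its depth, and with it the depth of $u$. The right side is symmetric.

It remains to pass from $P=R_{t-1}$ to $R=R_t$ through tight trees. Let them
differ on $U$. A \emph{sweep} keeps a forest with a \emph{seam} between two of
its trees or at an end. It starts with the forest $P$ and the seam at the left
end, and repeats the first of the following steps that applies:
\begin{itemize}
\item if the last two trees before the seam are siblings in $R$, link them;
\item if the root of the first tree after the seam is in $U$, cut that tree;
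\item move the seam past the next tree.
\end{itemize}
A subtree of $P$ whose root is not in $U$ is also a subtree of $R$. By
induction, the trees before the seam are therefore a subtree $X$ of $R$,
preceded by the subtrees that hang to the left of the path from the root of
$R$ to $X$. The trees after the seam have the mirror-image description in $P$.
The sweep ends with the forest $R$, after $|U|$ cuts, $|U|$ links and $|U|+1$
moves.

Store each side as a comb with its top at the seam, and link the two combs. A
step then takes $O(1)$ BST operations at the root. The resulting tree is tight.
Within the left comb, distances exceed those in $R$ by $O(1)$ at most, since its
items hang from a path in the same order in both trees. Let $e$ be its last
leaf and $z$ the key at the seam, which is the root. The distance from $e$ to
$z$ is at most two more than the depth of $e$ in $X$, which is at most their
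distance in $R$. The same holds on the right with $P$. So two nodes on opposite
sides are joined by a short enough walk through $z$ and the two leaves next to
it. The rotations within a step change distances by only $O(1)$. This proves:

\begin{theorem}\label{thm:space}
For every BST algorithm $\A$ there is a BST algorithm $\A'$ with
$|\A'(S)|=O(|\A(S)|)$ whose tree is tight at all times, and which ends access
$t$ with $s_t$ at the root. It is online whenever $\A$ is.
\end{theorem}

\paragraph{Recent keys.}
We start again from the run of $\A$, and put $\ell=\lceil\log\log n\rceil$. We
would like to give large weights to recent keys, but cannot afford to adjust
all these weights as the keys age. Instead we weight only a sparse sample,
after making sure that every recent key is close to the sample. There are four
stages.

\emph{Stage 1: stamps.} Apply a balancing pass, and simulate each input
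operation by doing all cuts before all links. Every intermediate tree is then a
subtree of an image, so heights never exceed some $h=\Theta(\log n)$.

After every $h$ operations, insert a \emph{refresh}, defined next, and call the
resulting run $\F$. Time is counted in operations of $\F$. The \emph{stamp} of
a key is the last time $\F$ linked at that key; it is $0$ if there is none, and
$\infty$ while the key is exposed. For the $i$th refresh, let $2^j$ be the
largest power of two dividing $i$. Among the $2^j$ distinct keys accessed most
recently, take one of smallest stamp, cut down to it, and link back. A refresh
costs $O(h)$, so $\F$ has length $O(|\A(S)|)$.

Let $x\ne s_t$ be a key accessed before checkpoint $t$, and let $j$ be least
with $2^j\ge w_{t+1}(x)$. Since it received its stamp, $x$ has been among the
$2^j$ most recent keys. Every refresh with this $j$ since then has chosen a
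different key of smaller stamp. Such a key had not been accessed in the
meantime, so it was already among the $2^j$ most recent when $x$ was stamped.
There are fewer than $2^j$ of these keys. Hence
\begin{equation}\label{eq:age}
\text{at checkpoint $t$, the stamp of $x$ is $O(w_{t+1}(x)^2h)$ time units
old.}
\end{equation}
All later runs are brought up to date after each operation of $\F$, and our
claims refer to those moments. Their heights are $O(h)$ by \eqref{eq:segment},
so a segment never contributes more than $O(\ell)$. Stamps always refer to
$\F$. The stamp of a key changes only when it is exposed or linked in $\F$, so
the stamps in a subtree are the same as when that subtree was created.

\emph{Stage 2: thinning.} Given $\tau\ge1$, call a key \emph{young} if its
stamp is at least $\tau$. For nondecreasing $f$, a run is $f$-\emph{thin} if
the following holds for every $\tau$: in a subtree with $M$ young keys, each of
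them has depth at most $f(M)$. In $\F$ the ancestors of a young key are young,
so we may start with $f(M)=M$.

Consider a pass with Blueberry Pop-Tarts and an integer parameter $\theta\ge1$.
A node chooses the child in whose subtree the $\theta$th largest stamp is
larger, taking this to be $-\infty$ if there are too few keys, and breaking
ties arbitrarily. It prefers the chosen child unless that is a leaf.

If a non-preferred child has at least $\theta$ young keys under it, then so does
its sibling. On a downward path in a subtree with $M$ young keys, this happens
at most $M/\theta$ times. After the first non-preferred edge at which it does
not happen, any young key below is within distance $f(\theta)$. From any output
node, the pop-tart nodes and items below it are reached in $O(\ell)$ steps. So
by \eqref{eq:segment} the output is $f'$-thin, where
\[
f'(M)=O\Bigl(\ell+f(\theta)+\frac M\theta\log\bigl(2+\min(f(M),h)\bigr)\Bigr).
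\]
Apply this pass with $\theta_i=\lceil\ell^{i/2}\rceil$ for $i=2,\dots,8$. Before
pass $i$ we have $f(\theta_i)=O(\ell)$ and $f(M)=O(\ell+M)$. This is clear for
$i=2$, and it persists because $f'(M)=O(\ell+M\ell/\theta_i)$ and
$f'(\theta_{i+1})=O(\ell+\sqrt\ell\log\ell)$. The last pass gives a run $\G$
that is $f$-thin with $f(M)=O(\ell+M/\ell^3)$.

\emph{Stage 3: pins.} The \emph{scales} are the $O(\ell)$ integers $j$ with
$\ell\le2^j<\log n$. Put $N_j=2^{2^j}$ and $M_j=2^j\ell^3$. (Doubly exponential
scales come from \cite{unified}, and weights that depend only on the scale are
also used in \cite{cqw}.) A \emph{window} of scale $j$ opens at each of the
times $0,N_j,2N_j,\dots$ and closes $2N_j$ time units later. Its keys are those
at which $\F$ has linked since it opened. Some of them are \emph{pins}: whenever
$M_j$ of its keys, consecutive in sorted order, include no pin, their median
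becomes one. Once there is a pin, every maximal pin-free stretch has at least
$M_j/3$ keys. So a window with $q$ keys has at most $3q/M_j$ pins.

Leaves weigh $1$. A key receives weight $n/N_j^2$ from each open window of scale
$j$ in which it is a pin. The total weight is $O(n)$. A subtree with no pin of
a given window contains at most $M_j$ keys of that window, even just before a
new pin is chosen. By thinness, $\G$ has the following property.
\begin{quote}
$(*)$ An unexposed key of an open window of scale $j$ has an ancestor within
distance $O(2^j)$ that is a root or has subtree weight at least $n/N_j^2$.
\end{quote}
Under the rank rule, the path from the root to such a key has $O(2^j)$
non-preferred edges, because each one above that ancestor lowers the rank.

This bound holds for a key both before and after it becomes a pin of scale $j$.
When a window of scale $j$ closes, we remove the weights of its pins one by
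one, and the bound again holds before and after each removal. Indeed, as
$N_{j+1}\ge2N_j$, these pins are keys of a window of scale $j+1$ that stays
open. If $j$ is the last scale, we use instead that $h=O(2^j)$.

\emph{Stage 4: weights.} Apply to $\G$ a pass with the rank rule and Blueberry
Pop-Tarts, and apply a weighted pass to its output. Changing the weight of an
exposed key affects no subtree. The purpose of the first pass is to expose a
key $x$ cheaply whenever its weight has to change.

Call a node on the path from the root to $x$ in $\G$ \emph{special} if it is
$x$, or if its downward edge on this path is non-preferred before or after the
change. For a pin of scale $j$ there are $O(2^j)$ special nodes, and no other
node changes its preference. Working from the top down, take apart the images
of the preferred paths through the special nodes, splitting their pop-tarts at
those nodes. Each remaining portion of a preferred path is now a pair of
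pop-tarts, and all special keys are exposed. Change the weight of $x$. Then
assemble the new image from the same portions, with $O(1)$ cuts, links and
concatenations per special node.

By Lemma~\ref{lem:blueberry} this costs $O(2^j\ell^2)$. Per operation of $\F$,
each scale therefore costs $O(2^j\ell^2/M_j)=O(1/\ell)$, and all scales
together cost $O(1)$. The weighted pass sees only cuts, links and changes to
the weights of exposed keys, so it too loses only a constant factor.

Property $(*)$ survives both passes. If $v$ is the ancestor it provides for
$x$, let $r$ be the head of the preferred path through $v$. By
\eqref{eq:segment}, $x$ has depth $O(\ell+2^j)=O(2^j)$ in the image of $r$,
which is a root or weighs at least $n/N_j^2$. In the last pass, that image has
depth $O(2^j)$ by Lemma~\ref{lem:weighted}. So every key of an open window of
scale $j$ ends up at depth $O(2^j)$.

A key whose positive stamp is less than $a$ time units old belongs to an open
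window of the least scale with $N_j\ge a$. Its depth is therefore
$O(\ell+\log a)$. If there is no such scale, the height bound $O(h)$ gives the
same conclusion, and it also covers keys that were never accessed. With
\eqref{eq:age}, this proves:

\begin{theorem}\label{thm:time}
For every BST algorithm $\A$ there is a run of length $O(|\A(S)|)$ in whose
checkpoint tree $R_t$ every key $x$ has depth $O(\log w_{t+1}(x)+\log\log n)$.
It is produced online whenever $\A$ is online.
\end{theorem}

\section{De-amortization}\label{sec:deam}

The simulations may still do a great deal of work for a single access. We will
let them lag behind, and serve the requests with a second finger. An access can
no longer afford the walk between the two places, so we first show that extra
fingers are free even in the worst case. The decomposition is that of
\cite{combining}; what is new is the deque that holds its parts.

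\begin{lemma}\label{lem:fingers}
Consider an algorithm with $O(1)$ fingers, all starting at the root, which may
also stand on leaves. It can be simulated online in the BST model at
worst-case cost $O(1)$ per operation. A fingered key, or a key next to a
fingered leaf, can be visited at cost $O(1)$.
\end{lemma}
\begin{proof}
Mark the root, the fingered nodes, and their lowest common ancestors. We form
lists of subtrees. Each marked leaf is a list by itself. Let $c$ be a child of
a marked node. If the subtree of $c$ has no marked node, it is a list by
itself. Otherwise it has a unique highest marked node $c'$. The subtrees that
hang to the left and to the right of the unmarked path from $c$ to the parent
of $c'$ then form two lists, which are empty if $c=c'$.

These $O(1)$ lists cover the leaves in order. Storing each in a Toaster gives a
forest of $O(1)$ trees, in which the marked keys and the keys next to marked
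leaves are exposed.

An operation concerns one edge, at least one end of which is marked before it
and at least one after it. It changes the marking of no other node. So it
amounts to marking both ends, possibly rotating the edge, and possibly
unmarking one end. Rotating an edge between marked nodes changes no list, and
neither does marking a leaf whose parent is marked. An unmarked internal node
next to a marked node is either the root of a list that is a single subtree, or
an end of one of the unmarked paths. Marking it takes one cut in the first
case. In the second, we pop its hanging subtree from an end of a list, and make
that subtree a list by itself. Unmarking is the reverse.
Lemma~\ref{lem:toaster} completes the proof.
\end{proof}

\begin{theorem}\label{thm:finger}
For every BST algorithm $\A$ there is a BST algorithm of total cost
$O(|\A(S)|)$ that spends $O(\log d_t+\lambda_k(n))$ operations on each access
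$t$. It is online whenever $\A$ is.
\end{theorem}
\begin{proof}
Let $\A'$ be given by Theorem~\ref{thm:space}, and let it use $c_t$ operations
for access $t$. By Lemma~\ref{lem:fingers} we may use two fingers. Put
$\beta_t=\lceil\log d_t\rceil+\lambda_k(n)$. When $s_t$ arrives, its $c_t$
operations join a backlog, and the first finger executes the oldest $\beta_t$
operations of the backlog, or all of them if there are fewer. The second finger
then walks from $s_{t-1}$ to $s_t$. The tree is tight, so the access costs
$O(\beta_t)$.

If $\beta_t$ operations were executed, we charge the walk to them. Otherwise the
backlog is empty and $s_t$ is the root. Since $s_{t-1}$ was the root $c_t$
operations earlier, the walk has length at most $c_t$. The total cost is thus
$O(\sum_tc_t)=O(|\A(S)|)$.
\end{proof}

To remove the additive term from the worst case, we group the leaves and
approach the neighboring groups ahead of time.

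\begin{theorem}\label{thm:exact}
For every BST algorithm $\A$ there is a BST algorithm of total cost
$O(|\A(S)|+m\lambda_k(n))$ that spends $O(\log d_t)$ operations on each access
$t$. It is online whenever $\A$ is.
\end{theorem}
\begin{proof}
Put $g=\lambda_k(n)$ and $b=2^g$. Divide the leaves into \emph{buckets} of $b$
to $2b$ consecutive leaves, and give each bucket the fixed shape of a
Strawberry Pop-Tart. By Lemma~\ref{lem:strawberry}, a bucket has height $O(g)$,
and two of its leaves that are $d$ apart are at distance $O(\log(d+2))$.

In the run of $\A$, delete all leaves except the first of each bucket, and
suppress nodes with one child. Each cut or link remains one or vanishes. At
checkpoint $t$ there are at most two trees, and the bucket containing leaf
$s_t$ is represented by the first or last leaf of one of them. Apply the passes
and sweeps of Theorem~\ref{thm:space}, and hang the buckets at the leaves. This
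gives $c_t$ operations for access $t$, with $\sum_tc_t=O(|\A(S)|)$. After them,
the bucket of leaf $s_t$ has depth $O(g)$. At all times, buckets that are $d$
apart are at distance $O(\log(d+2)+g)$.

One finger executes the backlog of these operations. Five more, the
\emph{scouts}, are assigned to a \emph{central} bucket and the two buckets on
each side of it. The place of a scout is the leaf of its bucket nearest to leaf
$s_t$, or leaf $0$ or $n$ if its bucket does not exist. One of the two outer
scouts may still be traveling to its place. We keep leaf $s_t$ within one
bucket of the center, so some scout stands on it and serves the access.

Call access $t$ \emph{short} if $t>1$ and $|s_t-s_{t-1}|<b/2$. On a short
access, we update the scouts that are in place, each of which moves by at most
$|s_t-s_{t-1}|$ leaves. A traveling scout advances $K\lceil\log d_t\rceil$
edges, for a large constant $K$. If no scout is now traveling and leaf $s_t$ is
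not in the central bucket, its bucket becomes central, and the scout left
behind starts to travel to the other side. This trip has length $O(g)$. Since
$\sum\log d_t\ge\log(2+\sum|s_t-s_{t-1}|)$, it is over by the time the requests
have moved a total distance of $b/2$. At that time they have moved less than
$b$, so the invariant holds and the destination has not changed. A short access
costs $O(\log d_t)$, which is $O(g)$.

On any other access, $g=O(\log d_t)$. We complete any trip, execute up to
$\lceil\log d_t\rceil$ operations of the backlog, make the bucket of leaf $s_t$
central, and walk all scouts to their places. This costs $O(\log d_t)$, which
we charge to the executed operations unless the backlog is now empty. In that
case the bucket of leaf $s_t$ has depth $O(g)$ and that of leaf $s_{t-1}$ has
depth $O(g+c_t)$, so the walks cost $O(g+c_t)$. The same bound holds for $t=1$,
when the scouts start at the root. Summing over $t$ gives the total.
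\end{proof}

For the working set bound a few fingers are not enough, since every key
requested while the simulation lags must stay easy to reach. We keep these keys
in a \emph{layered working-set tree}, about which we use the following result
of Bose, Dou\"ieb, Dujmovi\'c and Howat \cite{layered}. With $q$ keys, this BST
has height $O(\log(q+2))$. A key is inserted by attaching it at the bottom and
then restructuring, at worst-case cost $O(\log(q+2))$. If $w$ distinct keys have
been searched for or inserted since $x$ last was, then both the depth of $x$ and
the worst-case cost of searching for it are $O(\log(w+2))$. An operation
rearranges only the nodes that it visits from the root, so any subtrees hung at
the leaves are carried along.

\begin{theorem}\label{thm:ws}
For every BST algorithm $\A$ there is a BST algorithm of total cost
$O(|\A(S)|)$ that spends $O(\log w_t+\log\log n)$ operations on each access
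$t$. It is online whenever $\A$ is.
\end{theorem}
\begin{proof}
Take the trees $R_t$ of Theorem~\ref{thm:time}. Then $R_{t-1}$ and $R_t$ differ
on at most $c_t$ keys, where $c_t\ge1$ and $\sum_tc_t=O(|\A(S)|)$. Put
$\beta_t=\lceil\log w_t\rceil+\ell$. We start from $R_0$ and use two fingers.
The foreground finger is kept at the root between uses, which costs at most a
constant factor. The background finger works in rounds.

\emph{Rounds.} A round that starts during access $a$ sweeps from the current
tree $P$ to $R=R_a$. Let these differ on $U$. The round has a set $C$ of
\emph{cached} keys, initially empty. Cached keys are exposed in the forest of
the sweep, and we modify the sweep so that it never links at a cached key. The
round ends when no step applies.

The forest is stored as follows. On top is a layered working-set tree on $C$. At
each of its leaves hangs a \emph{tray}, which is a 2-3 tree, in binary form,
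whose items are the trees of the forest in that gap of $C$. A \emph{batch}
consists of the next $\ell$ steps of the sweep, or fewer if the sweep leaves the
current tray or ends. A batch of $q$ steps affects $O(q)$ consecutive items.
Using two splits and two joins, a finger at the root of a tray of $L$ items
performs it in $O(q+\log L)$ operations. A \emph{unit} of background work is a
batch, or one move of the background finger towards the tray of the next batch.

\emph{Accesses.} Let $K$ be a constant, chosen below. During access $t$, if at
any point no round is active and none has yet been started in this access, we
start one. We perform units of work as long as a round is active and fewer than
$K\beta_t$ operations have been spent. If afterwards no round is active, then a
round has started and ended within this access. The tree is then $R_t$, and we
find $s_t$ at the root.

Otherwise the access is \emph{late}. If $s_t\in C$, we search for it in the
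layered tree. If not, we descend to it, and cut the tree of the forest that
contains it, if any, until $s_t$ is exposed. We rebuild its tray as two trays
with $s_t$ above them, and complete the insertion of $s_t$ into the layered
tree.

\emph{Trays are shallow.} The trees before the seam are always subtrees of $R$,
and those after it are subtrees of $P$. An exposed key strictly after the seam
is an ancestor, in $P$, of a cached key or of the first leaf after the seam.
This is true when it is exposed, and remains true as the seam approaches it.

Likewise, an exposed key strictly before the seam is an ancestor, in $R$, of a
cached key or of the last leaf $e$ before the seam. Only a move of the seam
needs checking. The key at the old seam is an ancestor of the tree that is
passed. If another key $z$ were to lose the property, its subtree in $R$ would
end at $e$ and contain no cached key. All exposed keys in that subtree would be
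ancestors of $e$, and the lowest of them would be the parent of the last two
trees before the seam. The sweep would then have linked instead of moving. The
same argument shows that, when the round ends,
\begin{equation}\label{eq:end}
\text{every exposed key is an ancestor in $R$ of a cached key.}
\end{equation}
An exposed key inside a tray that is an ancestor of a cached key is also an
ancestor of one of the cached keys bounding the tray. Hence, provided that $P$
has height $O(\log n)$, a tray has $O(\log n)$ items and height $O(\ell)$. At the
end of the round this follows from \eqref{eq:end} alone, with no assumption
on $P$.

\emph{Cost of one access.} Suppose that the round started during access $a$ and
is active during access $t$. Until $s_t$ is served,
$C=\{s_a,\dots,s_{t-1}\}$. A cached key $x$ has depth $O(\log w_t(x)+1)$. An
uncached key $x$ satisfies $|C|\le w_t(x)$ and $w_a(x)\le w_t(x)$. As
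$w_{a+1}(x)\le w_a(x)+1$, its depth in $R$ is $O(\log w_t(x)+\ell)$.

If the round ends during access $t$, the forest consists of subtrees of $R$. So
every key $x$ then has depth $O(\log w_t(x)+\ell)$, with a constant that does not
depend on $P$. A round that starts during access $a$ starts either from such a
final tree or from $R_{a-1}$. Thus in every round, each key $x$ has depth
$O(\log w_a(x)+\ell)$ in $P$. In particular $P$ has height $O(\log n)$.

It follows that an uncached $s_t$ has depth $O(\beta_t)$ in both $P$ and $R$,
and that $\log(|C|+2)=O(\beta_t)$. So it is reached, exposed and inserted in
$O(\beta_t)$ operations, including the $O(1)$ splits and joins in its tray. A
cached $s_t$ also costs $O(\beta_t)$. The background work exceeds $K\beta_t$ by
at most one batch, of cost $O(\ell)$. Every access therefore costs
$O(\beta_t)$.

\emph{Total cost.} Fix a round, finished or not, and let $\Lambda$ be the sum of
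$\beta_t$ over the late accesses served in it. The sweep makes at most $|U|$
cuts and the foreground makes $O(\Lambda)$. So there are $O(1+|U|+\Lambda)$
steps, and this also bounds the cost of the batches with $\ell$ steps.

The sweep changes tray only when the seam is at a cached key, $O(|C|)$ times in
all. Each change costs a short batch and a walk of length $O(\log(|C|+2))$. The
$i$th key to be cached had $w_t\ge i$, so these costs sum to
$O(|C|(\ell+\log(|C|+2)))=O(\Lambda)$. A late access lengthens the walk of the
background finger by $O(\beta_t)$, for another $O(\Lambda)$ in total. The last
batch may be short too, but its tray has at most one item more than the number
of cuts so far. Returning the finger to the root costs $O(\log(|C|+2))$.
Altogether, the background work of the round is $O(1+|U|+\Lambda)$.

By \eqref{eq:end}, and since each cached key has depth $O(\beta_t)$ in $R$ at
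the time $t$ of its insertion, the final tree of the round differs from $R_a$ on
$O(\Lambda)$ keys. If the next round starts during access $a'$, we can therefore
take for it a set $U$ of size $O(\Lambda)+c_{a+1}+\dots+c_{a'}$. There is at
most one new round per access. Let $E$ be the total background work, and let
$\Lambda^*$ be the sum of $\beta_t$ over all late accesses. For a constant $K'$
independent of $K$,
\[
K\Lambda^*\;\le\;E\;\le\;K'\Bigl(\sum_tc_t+\Lambda^*\Bigr).
\]
With $K=2K'$, both $E$ and $\Lambda^*$ are $O(\sum_tc_t)=O(|\A(S)|)$. The
foreground work is $O(m+E+\Lambda^*)$, and Lemma~\ref{lem:fingers} reduces the
two fingers to one.
\end{proof}

We close with the limits of these results. They count BST operations only, and
we have not given a pointer machine implementation of the kind that \cite{bcfl}
provides for the bound $O(\log n)$. We also do not know whether the additive
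terms in Theorems~\ref{thm:finger} and~\ref{thm:ws} can be removed, or whether
one transformation can provide both guarantees at once.

\end{document}
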